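\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sgn}{sgn}

\title{Characterizing sign regularity: the interval conjecture,\\ and Fekete's test with vanishing minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

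\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
A real matrix is sign regular of order $k$ ($SR_k$) if, for each $p\leq k$, no two of its $p\times p$ minors have opposite signs. This class contains the totally non-negative matrices and all invertible variation diminishing matrices. We prove the interval conjecture for sign regular matrices: if two nonsingular sign regular matrices have the same signature, then every matrix between them in the checkerboard order is nonsingular and sign regular with that signature. This was shown for strictly sign regular matrices by Garloff [\textit{Linear Algebra Appl.}\ 1982] and for totally non-negative matrices by Adm--Garloff [\textit{Linear Algebra Appl.}\ 2013]. Our theorem also covers rectangular $SR_k$ matrices in which any $k-1$ consecutive rows or columns are independent, and the number $k-1$ is best possible.

The proof rests on an extension of Fekete's 1912 criterion to matrices with vanishing minors, valid with no rank hypothesis: sign regularity is decided by a single minor in each contiguous rectangular submatrix. We deduce an $O(n^3)$ test for invertible variation diminishing matrices, and a polynomial-time test for the sign regularity of an arbitrary interval of matrices. Finally, we characterize total non-negativity by polynomially many single vector tests, via Linear Complementarity or sign non-reversal.
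\end{abstract}

\section{Introduction and main results}

Fix an integer $k\geq1$ and a \textit{signature} $\eps=(\eps_1,\ldots,\eps_k)\in\{\pm1\}^k$. A real matrix is \textit{sign regular of order $k$ with signature $\eps$}, or $SR_k(\eps)$, if for each $p\leq k$ every nonzero $p\times p$ minor has sign $\eps_p$. It is \textit{strictly} sign regular of order $k$ if, in addition, none of these minors vanishes. The order is omitted when it equals the smaller dimension of the matrix. The signature $(1,\ldots,1)$ gives the totally non-negative ($TN_k$) and totally positive ($TP_k$) matrices. Sign regularity goes back to Schoenberg \cite{S30}, who showed that a matrix with independent columns is sign regular if and only if it never increases the number of sign changes of a vector. For its role in oscillation theory, statistics and approximation, see \cite{Ando,FJ,GK50,K68,Pinkus}.

When no minor vanishes, these properties are easy to test. By Fekete's criterion \cite{FP12} (see \cite[Chapter 2]{K68}), it suffices to examine the \textit{contiguous} minors, those formed from consecutive rows and consecutive columns. This fact underlies Choudhury's single vector tests for total positivity \cite{C22}, which are our starting point. It also underlies Garloff's 1982 theorem \cite{G82} that the strict sign regularity of a whole interval of matrices follows from that of two of its members.

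Fekete's criterion fails once minors may vanish, and the non-strict results are correspondingly weaker. The tests for $TN_k$ in \cite{C22,CKK21} involve all square submatrices of size at most $k$, and the Linear Complementarity conditions given for $TN_k$ in \cite{C22} are sufficient but not necessary. Garloff conjectured in \cite{G82} that his theorem persists for nonsingular totally non-negative matrices, and Adm and Garloff \cite{AG13} proved this three decades later using the Cauchon algorithm. The statement for nonsingular sign regular matrices of arbitrary signature is the \textit{interval conjecture}; see \cite{AG16,GAT16}. It is known for tridiagonal matrices, for almost strictly sign regular matrices, and for certain special signatures \cite{AG16,AG21}. To our knowledge the general case has remained open. The purpose of this article is to prove it, by finding the form of Fekete's criterion that survives the vanishing of minors.

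We first fix the notation used throughout.

\begin{defn}
Let $A\in\R^{m\times n}$. Write $[a,b]:=\{a,\ldots,b\}$ and $[n]:=[1,n]$. We set $\eps_0:=1$, and regard every matrix as $SR_0$.
\begin{enumerate}
\item $A[I,J]$ is the submatrix with rows $I$ and columns $J$, both in increasing order. If $|I|=|J|=p$, its determinant $A(I,J)$ is a \textit{$p$-minor}, and $A(\emptyset,\emptyset):=1$. A number \textit{of sign} $\pm1$ is understood to be nonzero.
\item A \textit{block} is a set $R=[a,b]\times[c,d]$ with $a\leq b$ and $c\leq d$, not necessarily square. Its rank and its minors are those of the corresponding submatrix $A[R]$. The \textit{inner} rows and columns of $R$ are all but the first and the last, and its \textit{interior} is $[a+1,b-1]\times[c+1,d-1]$. An empty matrix has rank $0$.
\item $D_p(A)$ is the matrix of contiguous $p$-minors:
\[
D_p(A)_{ij}:=A([i,i+p-1],[j,j+p-1]).
\]
All entries of $D_0(A)$ equal $1$. The \textit{support} of a matrix is the set of positions of its nonzero entries.
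\item A set $X\subseteq[m]\times[n]$ is a \textit{descending staircase} if it meets every column, and its $i$th row is a nonempty interval $[l_i,r_i]$, where $l_1\leq\cdots\leq l_m$ and $r_1\leq\cdots\leq r_m$. Reversing the order of the columns gives an \textit{ascending staircase}. A \textit{staircase} is a set of either kind.
\item The \textit{checkerboard order} is given by $A\leq^*B$ if $(-1)^{i+j}(b_{ij}-a_{ij})\geq0$ for all $i,j$.
\item A \textit{box} is a set of matrices whose entries range independently over given nonempty compact intervals. Every box has the form $\{Z:A\leq^*Z\leq^*B\}$ for unique matrices $A,B$, its two \textit{checkerboard corners}.
\end{enumerate}
\end{defn}

Our first main result settles the interval conjecture, in a form that applies to rectangular matrices and to every order.

\begin{utheorem}\label{Tinterval}
Let $m,n\geq k\geq1$, and let $A,B\in\R^{m\times n}$ be $SR_k(\eps)$. Suppose that in each of $A$ and $B$, any $k-1$ consecutive rows and any $k-1$ consecutive columns are linearly independent. Then every matrix $Z$ with $A\leq^*Z\leq^*B$ is $SR_k(\eps)$.

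In particular, if $A,B\in\R^{n\times n}$ are nonsingular and sign regular with the same signature, then so is every $Z$ with $A\leq^*Z\leq^*B$.
\end{utheorem}

The next result extends Fekete's criterion to all real matrices. One passes from square blocks to rectangular ones, and from the size of a block to its rank.

\begin{utheorem}\label{Tfekete}
Let $m,n\geq k\geq1$ and $A\in\R^{m\times n}$. For each block $R$ whose rank $p$ lies in $[k]$, choose any nonsingular $p\times p$ submatrix $A_R$ of $A[R]$. The following statements are equivalent.
\begin{enumerate}
\item The matrix $A$ is $SR_k(\eps)$.
\item For every block $R$ of rank $p\in[k]$, we have $\eps_p\det A_R>0$.
\end{enumerate}
\end{utheorem}

Under the hypothesis of Theorem \ref{Tinterval}, the contiguous minors are again enough, provided one takes into account where they vanish.

\begin{utheorem}\label{Tcontig}
Let $m,n\geq k\geq1$ and $A\in\R^{m\times n}$. The following statements are equivalent.
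\begin{enumerate}
\item The matrix $A$ is $SR_k(\eps)$, and any $k-1$ consecutive rows and any $k-1$ consecutive columns of $A$ are linearly independent.
\item The matrix $\eps_pD_p(A)$ has non-negative entries for all $p\in[k]$, and its support is a staircase for all $p\in[k-1]$.
\end{enumerate}
In this case, for $p\in[k-1]$ the staircase is descending if $\eps_{p-1}=\eps_{p+1}$ and ascending otherwise. Moreover, these conditions can be checked with $O(kmn)$ arithmetic operations and comparisons.
\end{utheorem}

Taking $k=m=n$ and reading the signature off the matrices $D_p(A)$, one can thus decide in $O(n^3)$ operations whether a matrix is invertible and variation diminishing.

Without a rank hypothesis, two matrices do not suffice to test a box. For total non-negativity, test sets of $2^{m+n-1}$ vertices were given in \cite{G96,CKK21}. Our last main result shows that polynomially many determinants are enough, for every box and every signature.

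\begin{utheorem}\label{Tbox}
Let $m,n\geq k\geq1$, and let $\B\subset\R^{m\times n}$ be a box with midpoint $C$. For each block $R=[a,b]\times[c,d]$ with $a<b$ and $c<d$, choose a nonsingular submatrix $C[P,Q]$ of the largest possible size in the interior of $R$ (possibly empty), and set
\[
I_R:=P\cup\{a,b\},\qquad J_R:=Q\cup\{c,d\}.
\]
The following statements are equivalent.
\begin{enumerate}
\item Every matrix in $\B$ is $SR_k(\eps)$.
\item Both checkerboard corners of $\B$ are $SR_1(\eps)$, and for each $R$ as above with $p:=|I_R|\leq k$, both checkerboard corners $M$ of the box $\{Z[I_R,J_R]:Z\in\B\}\subset\R^{p\times p}$ satisfy $\eps_p\det M\geq0$.
\end{enumerate}
In particular, for rational data, (i) can be decided in polynomial time.
\end{utheorem}

As an application of Theorem \ref{Tfekete}, we obtain exact counterparts for $TN_k$ of the tests in \cite{C22}. Recall that the Linear Complementarity Problem $\mathrm{LCP}(M,q)$ asks for $x\geq0$ with $Mx+q\geq0$ and $x^T(Mx+q)=0$. For a square matrix $M$, let $M^{ij}$ be the minor that omits row $i$ and column $j$, and let $e^1$ be the first standard basis vector. The test vectors of \cite{C22} are
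\[
x^M:=(M^{11},0,M^{13},0,\ldots)^T,\qquad y^M:=\adj(M)e^1=(M^{11},-M^{12},M^{13},\ldots)^T.
\]

\begin{cor}\label{Clcp}
With the matrices $A_R$ chosen as in Theorem \ref{Tfekete}, the following statements are equivalent.
\begin{enumerate}
\item The matrix $A$ is $TN_k$.
\item For each $M=A_R$, the problem $\mathrm{LCP}(M,q)$ has a unique solution for every $q$.
\item For each $M=A_R$, the vector $x^M$ is the only solution of $\mathrm{LCP}(M,-Mx^M)$.
\item For each $M=A_R$, there is an index $i$ with $y^M_i(My^M)_i>0$.
\end{enumerate}
\end{cor}

The paper is organized as follows. In Section \ref{Sfekete} we describe the minimal blocks that contain a minor of a given sign, and deduce Theorem \ref{Tfekete} and Corollary \ref{Clcp}. In Section \ref{Scontig} we show that the staircase condition forces these blocks to be square, which gives Theorem \ref{Tcontig}. Section \ref{Sinterval} treats boxes. In the final section we show that the hypothesis of Theorem \ref{Tinterval} is sharp for every $k\geq2$.

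We end with some remarks on earlier tests. Total non-negativity can be recognized efficiently by elimination (Cryer \cite{Cr76}, Gasca--Pe\~na \cite{GP92}), and membership of a given totally non-negative cell can be tested with $mn$ minors (Launois--Lenagan \cite{LL14}). For strict sign regularity, see Cort\'es--Pe\~na \cite{CP08}. The results closest to Theorem \ref{Tcontig} concern \textit{almost strictly} totally positive and sign regular matrices \cite{GMP92,HLZ12}, in which a minor vanishes only when the zero entries force it to. We allow arbitrary signatures and make no such assumption on the vanishing minors.

\section{Theorem \ref{Tfekete}: One minor in each block}\label{Sfekete}

We use two classical determinantal identities, for which see \cite[Chapter 1]{Pinkus}. We abbreviate $P\cup\{i\}$ to $P+i$.

\begin{theorem}[Sylvester, Jacobi]\label{Tclassical}\hfill
\begin{enumerate}
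\item Let $|P|=|Q|$, and put $s_{ij}:=A(P+i,Q+j)$ for $i\notin P$ and $j\notin Q$. Then for $i<i'$ and $j<j'$,
\begin{equation}\label{Esylv}
s_{ij}s_{i'j'}-s_{ij'}s_{i'j}=A(P,Q)\,A(P+i+i',\,Q+j+j').
\end{equation}
\item Let $M$ be invertible, and put $N_{ij}:=(-1)^{i+j}(M^{-1})_{ij}$. Then $N(I,J)=M(J^c,I^c)/\det M$ whenever $|I|=|J|$.
\end{enumerate}
\end{theorem}

We also use the following telescoping product, valid when $N$ has positive entries:
\begin{equation}\label{Etel}
\frac{N_{ij}N_{i'j'}}{N_{ij'}N_{i'j}}=\prod_{u=i}^{i'-1}\ \prod_{v=j}^{j'-1}\frac{N_{uv}N_{u+1,v+1}}{N_{u,v+1}N_{u+1,v}},\qquad i<i',\ j<j'.
\end{equation}
Descending staircases are the `double echelon' patterns of \cite[Chapter 1]{FJ}. We record their basic properties.

\begin{lemma}\label{Lstair}
Let $X\subseteq[m]\times[n]$.
\begin{enumerate}
\item $X$ is a descending staircase if and only if it meets every row and every column, and
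\begin{equation}\label{Elattice}
(i,j'),(i',j)\in X,\quad i<i',\ j<j'\quad\Longrightarrow\quad (i,j),(i',j')\in X.
\end{equation}
In particular, the transpose of a staircase is a staircase, and the support of a $TN_2$ matrix with no zero row or column is a descending staircase.
\item A descending staircase satisfies $l_1=1$, $r_m=n$ and $l_{i+1}\leq r_i+1$ for $i<m$.
\item If a staircase meets the first and the last row of a block, then it meets every row of that block.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a descending staircase, the hypothesis of \eqref{Elattice} gives $l_i\leq l_{i'}\leq j<j'\leq r_i\leq r_{i'}$, and the conclusion follows.

Conversely, suppose $X$ meets all rows and columns and satisfies \eqref{Elattice}. Let $(i,j),(i,j'')\in X$ and $j<j'<j''$, and pick $(i',j')\in X$. If $i'>i$, apply \eqref{Elattice} to $(i,j'')$ and $(i',j')$. If $i'<i$, apply it to $(i',j')$ and $(i,j)$. In all cases $(i,j')\in X$, so the rows of $X$ are intervals. Their endpoints are non-decreasing, again by \eqref{Elattice}.

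The last assertions hold because \eqref{Elattice} and its mirror image are each invariant under transposition, and the support of a $TN_2$ matrix satisfies \eqref{Elattice}.

(ii) If one of these conditions failed, $X$ would miss a column.

(iii) We may assume that $X$ is descending. If it meets the first and last rows of $[a,b]\times[c,d]$, then for $i\in[a,b]$ we have $r_i\geq r_a\geq c$ and $l_i\leq l_b\leq d$. Hence $[l_i,r_i]$ meets $[c,d]$.
\end{proof}

The next lemma supplies a nonzero pivot for Sylvester's identity, whatever the signature.

\begin{lemma}\label{Lcentral}
Let $p\geq2$, and let $M\in\R^{p\times p}$ be invertible and $SR_{p-1}(\eps)$. Then the central minor $M([2,p-1],[2,p-1])$ is nonzero.
\end{lemma}

\begin{proof}
Let $N$ be as in Theorem \ref{Tclassical}(ii). We must show that $N_{11}N_{pp}\neq N_{1p}N_{p1}$. The nonzero entries of $N$ have a common sign, and so do its nonzero $2$-minors. Negating $N$ or reversing its columns does not affect the assertion, so we may assume that $N$ is $TN_2$. As $N$ is invertible, its support is a descending staircase, and $N_{11}N_{pp}>0$ by Lemma \ref{Lstair}(ii).

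Suppose that $N_{11}N_{pp}=N_{1p}N_{p1}$. Then $r_1=p$ and $l_p=1$, so all entries of $N$ are positive. Apply \eqref{Etel} with $i=j=1$ and $i'=j'=p$. The left side equals $1$ and each factor on the right is at least $1$, so every factor equals $1$. Thus $N$ has rank one, which is impossible.
\end{proof}

All of our main results depend on the following proposition.

\begin{prop}\label{Pmin}
Let $p\geq2$ and $\sigma\in\{\pm1\}$, and let $A$ be $SR_{p-1}(\eps)$. Suppose $R$ is minimal under inclusion among the blocks that contain a $p$-minor of sign $\sigma$. Then:
\begin{enumerate}
\item $A[R]$ has rank $p$, while its inner rows, its inner columns, and its interior each form a matrix of rank $p-2$.
\item Every nonzero $p$-minor of $A[R]$ has sign $\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $R=[a,b]\times[c,d]$, and let $A(I,J)$ be a $p$-minor of sign $\sigma$ in $R$. By minimality, $a,b\in I$ and $c,d\in J$. Set
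\[
P:=I\setminus\{a,b\},\qquad Q:=J\setminus\{c,d\},\qquad \delta:=A(P,Q).
\]
Lemma \ref{Lcentral}, applied to $A[I,J]$, shows that $\delta\neq0$. Consider the non-negative matrix $S$ with entries
\[
s_{ij}:=\eps_{p-1}A(P+i,Q+j),\qquad i\in[a,b]\setminus P,\quad j\in[c,d]\setminus Q.
\]
By \eqref{Esylv}, the $2$-minor formed by the four corners of $S$ has sign $\sigma\sgn\delta$. Every other $2$-minor of $S$ is $\delta$ times a $p$-minor of $A$ lying in a proper sub-block of $R$, and therefore does not have this sign.

We claim that $S$ vanishes outside its four corners. The claim is unaffected by reversing the columns of $S$. So in proving it we may assume that the corner minor is negative and all other $2$-minors are non-negative; we continue to call the first and last columns $c$ and $d$. Then
\begin{equation}\label{Ecorner}
s_{ad}s_{bc}>s_{ac}s_{bd}\geq0.
\end{equation}
For a row $i\neq a,b$ of $S$ we have
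\[
s_{ac}s_{id}\geq s_{ad}s_{ic},\qquad s_{ic}s_{bd}\geq s_{id}s_{bc}.
\]
As $s_{ad},s_{bc}>0$, if one of $s_{ic},s_{id}$ is positive then so is the other. Multiplying the two inequalities and cancelling would then contradict \eqref{Ecorner}. Hence $s_{ic}=s_{id}=0$. By the transposed argument, $s_{aj}=s_{bj}=0$ for every column $j\neq c,d$. For such $i$ and $j$ we finally get $0=s_{aj}s_{id}\geq s_{ad}s_{ij}$, so $s_{ij}=0$. This proves the claim.

Up to nonzero factors $\pm\delta$, the $s_{ij}$ are the entries of the Schur complement of $A[P,Q]$ in $A[R]$. The claim thus says that every inner row of $A[R]$ is a linear combination of the rows indexed by $P$, and every inner column is a linear combination of the columns indexed by $Q$. Since $\delta\neq0$ and $A(I,J)\neq0$, assertion (i) follows.

Now let $A(I',J')$ be any nonzero $p$-minor in $R$. By (i), $I'=P'\cup\{a,b\}$ where $P'$ indexes a basis of the span of the inner rows, and similarly for $J'$. Hence $A[P',[c,d]]=T\,A[P,[c,d]]$ for an invertible matrix $T$, and
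\[
A(P',Q)=\det T\cdot A(P,Q),\qquad A(I',J')=\det T\cdot A(I,J').
\]
The first equation relates two nonzero minors of order $p-2$, so $\det T>0$. The same argument for the columns shows that $A(I,J')$ is a positive multiple of $A(I,J)$. This proves (ii).
\end{proof}

\begin{rem}
Reducing questions about vanishing minors to the case of order two by Sylvester's identity is a classical device. It is used for the `shadow' theorems for totally non-negative matrices; see \cite{dBP82} and \cite[Chapter 1]{Pinkus}. In Proposition \ref{Pmin} it is applied at an order where sign regularity is not yet known.
\end{rem}

\begin{proof}[Proof of Theorem \ref{Tfekete}]
The implication (i)$\implies$(ii) is clear. Assuming (ii), we show by induction on $p\leq k$ that $A$ is $SR_p(\eps)$. For $p=1$, use the $1\times1$ blocks. Let $p\geq2$, and suppose that $A$ is $SR_{p-1}(\eps)$ but has a $p$-minor of sign $-\eps_p$. Choose a minimal block $R$ containing such a minor. By Proposition \ref{Pmin}, $R$ has rank $p$ and $\det A_R$ has sign $-\eps_p$, contrary to (ii).
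\end{proof}

For the corollary we need two known facts. A nonsingular totally non-negative matrix has all principal minors positive (Karlin \cite{K68}). A square matrix $M$ has all principal minors positive if and only if $\mathrm{LCP}(M,q)$ has a unique solution for every $q$ (Samelson--Thrall--Wesler \cite{STW58}, Ingleton \cite{I66}). The computations with $x^M$ and $y^M$ below are those of \cite{C22}.

\begin{proof}[Proof of Corollary \ref{Clcp}]
Assume (i). Then each $M=A_R$ has positive principal minors, which gives (ii). Since $x^M\geq0$ solves $\mathrm{LCP}(M,-Mx^M)$, we also get (iii). Since $My^M=(\det M)e^1$, statement (iv) holds with $i=1$.

Conversely, assume one of (ii)--(iv), and suppose inductively that $A$ is $TN_{p-1}$, where $p\in[k]$. By Theorem \ref{Tfekete} it suffices to show that $\det M>0$ for each $M=A_R$ of size $p$. Under (ii) this is immediate. Under (iv) we must have $i=1$, so $M^{11}\det M>0$, and $M^{11}\geq0$ by induction. Under (iii), put $z:=x^M-y^M\geq0$. Then $z_1=0$, $z\neq x^M$, and $Mz-Mx^M=-(\det M)e^1$. If $\det M$ were negative, $z$ would be a second solution.
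\end{proof}

\section{Theorem \ref{Tcontig}: Contiguous minors and staircases}\label{Scontig}

By Proposition \ref{Pmin}, a minimal block that is larger than $p\times p$ has a drop in rank in its middle. A staircase leaves no room for this.

\begin{prop}\label{Pcontig}
Let $p\geq1$ and $\sigma\in\{\pm1\}$. Suppose that $A$ is $SR_{p-1}(\eps)$ and that $\supp D_q(A)$ is a staircase for all $q\in[p-1]$. Then every block that contains a $p$-minor of sign $\sigma$ contains a contiguous $p$-minor of sign $\sigma$.
\end{prop}

\begin{proof}
We use induction on $p$, the case $p=1$ being trivial. Let $p\geq2$, and let $R=[a,b]\times[c,d]$ be a minimal block containing a $p$-minor of sign $\sigma$. It suffices to show that $R$ is $p\times p$. The hypotheses are invariant under transposition, so suppose for contradiction that $R$ has more than $p$ rows.

The block $[a,b-1]\times[c,d]$ has rank at least $p-1$. By the induction hypothesis, it contains a nonzero contiguous $(p-1)$-minor. The inner rows of $R$ have rank $p-2$ by Proposition \ref{Pmin}, so this minor involves row $a$. Likewise, $R$ contains a nonzero contiguous $(p-1)$-minor that involves row $b$. In other words, the staircase $\supp D_{p-1}(A)$ meets the first and the last row of the block
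\[
[a,b-p+2]\times[c,d-p+2].
\]
By Lemma \ref{Lstair}(iii), it also meets row $a+1$ of this block. Hence the rows $a+1,\ldots,a+p-1$ of $A[R]$ are linearly independent. But $a+p-1<b$, so these are $p-1$ inner rows, a contradiction.
\end{proof}

We will use the following special case of \eqref{Esylv}, which is Dodgson's condensation formula. Here $D_q=D_q(A)$.
\begin{equation}\label{Edodgson}
(D_{p})_{ij}(D_{p})_{i+1,j+1}-(D_{p})_{i,j+1}(D_{p})_{i+1,j}=(D_{p-1})_{i+1,j+1}\,(D_{p+1})_{ij}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Tcontig}]
Assume (ii). If $A$ is $SR_{p-1}(\eps)$ for some $p\in[k]$, then Proposition \ref{Pcontig} with $\sigma=-\eps_p$ shows that it is $SR_p(\eps)$. Thus $A$ is $SR_k(\eps)$. For $k\geq2$, the independence assertion holds because $D_{k-1}(A)$ has no zero row or column; for $k=1$ it is vacuous.

Now assume (i). We show by induction on $p\in[k-1]$ that $\supp D_p(A)$ is a staircase of the stated kind. Any $p$ consecutive rows of $A$ form a block of rank $p$, which contains a nonzero contiguous $p$-minor by Proposition \ref{Pcontig}. So $D_p(A)$ has no zero row, and similarly no zero column.

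Next we use the standard Gaussian smoothing \cite{GK50}. For $0<t<1$ the matrix $G_t^{(n)}:=(t^{(i-j)^2})_{i,j=1}^n$ is totally positive, and it tends to the identity as $t\to0$. Put $A_t:=G_t^{(m)}AG_t^{(n)}$. By the Cauchy--Binet formula, $A_t$ is $SR_k(\eps)$, and $\eps_pD_p(A_t)$ has positive entries because $A$ has a nonzero $p$-minor. By \eqref{Edodgson}, every contiguous $2$-minor of $\eps_pD_p(A_t)$ is zero or has sign $\eps_{p-1}\eps_{p+1}$. By \eqref{Etel}, this is true of all its $2$-minors, and hence, letting $t\to0$, of all $2$-minors of $\eps_pD_p(A)$.

Thus $\eps_pD_p(A)$ is $TN_2$ if $\eps_{p-1}=\eps_{p+1}$, and otherwise becomes $TN_2$ when its columns are reversed. Lemma \ref{Lstair}(i) completes the induction.

It remains to describe the test. Compute $D_1,D_2,\ldots,D_k$ in turn, and stop as soon as one of the conditions in (ii) fails. When $D_{p+1}$ is to be computed, $A$ is already known to be $SR_p(\eps)$ by the first paragraph. If $(D_{p-1})_{i+1,j+1}\neq0$, then \eqref{Edodgson} gives $(D_{p+1})_{ij}$. If $(D_{p-1})_{i+1,j+1}=0$, then $(D_{p+1})_{ij}=0$ by Lemma \ref{Lcentral}. Each $D_p$ is therefore computed and checked in $O(mn)$ operations.
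\end{proof}

\section{Theorems \ref{Tinterval} and \ref{Tbox}: Intervals of sign regular matrices}\label{Sinterval}

We need two preliminary results. Part (i) of the first is the familiar monotonicity behind the strict case \cite{G82}. The \textit{relative interior} of a box consists of the matrices in which each entry that is not constant on the box lies strictly between its bounds. It is dense in the box.

\begin{lemma}\label{Lbox}
Let $\B$ be a box all of whose members are $SR_{p-1}(\eps)$.
\begin{enumerate}
\item If $Z,Z'\in\B$ and $Z\leq^*Z'$, then
\[
(-1)^{i+j}\eps_{p-1}\big(D_p(Z')-D_p(Z)\big)_{ij}\geq0\quad\text{for all }i,j.
\]
In particular, each contiguous $p$-minor lies between its values at the two checkerboard corners of $\B$.
\item A minor of order at most $p-1$ that vanishes at one point of the relative interior of $\B$ vanishes on all of $\B$.
\end{enumerate}
\end{lemma}

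\begin{proof}
(i) The derivative of $D_p(Z)_{ij}$ with respect to an entry $z_{uv}$ occurring in it is $(-1)^{(u-i)+(v-j)}$ times a $(p-1)$-minor of $Z$. Now integrate along the segment from $Z$ to $Z'$.

(ii) A minor is affine in each entry. Its value at a point of the relative interior is therefore a combination, with positive coefficients, of its values at all the vertices of $\B$. No two of these values have opposite signs, so all of them vanish. Hence the minor is identically zero on $\B$.
\end{proof}

A union of two staircases need not be a staircase. The second lemma shows that it is one under a parity condition, which the checkerboard order will provide.

\begin{lemma}\label{Lunion}
Let $X,Y\subseteq[m]\times[n]$ be staircases, both descending or both ascending. Suppose that $i+j$ has one fixed parity on $X\setminus Y$ and the opposite parity on $Y\setminus X$. Then $X\cup Y$ is a staircase.
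\end{lemma}

\begin{proof}
Reversing the columns preserves the parity hypothesis, so assume that $X$ and $Y$ are descending, with rows $[l_i,r_i]$ and $[l_i',r_i']$ respectively. The sequences $\min(l_i,l_i')$ and $\max(r_i,r_i')$ are non-decreasing. It thus suffices to show that each row of $X\cup Y$ is an interval.

Suppose that row $i$ is the first one that is not. Then $i>1$, since $l_1=l_1'=1$. By symmetry we may assume that $l_i'\geq r_i+2$. Now $(i,r_i)\in X\setminus Y$ and $(i,l_i')\in Y\setminus X$, so the parity hypothesis gives $l_i'\geq r_i+3$. By Lemma \ref{Lstair}(ii),
\[
r_{i-1}'\geq l_i'-1\geq r_i+2\geq r_{i-1}+2.
\]
Row $i-1$ of $X\cup Y$ is an interval, so both $(i-1,r_{i-1}+1)$ and $(i-1,r_{i-1}+2)$ belong to $Y\setminus X$. These positions have opposite parities, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tinterval}]
Assume $A\leq^*B$, let $\B:=\{Z:A\leq^*Z\leq^*B\}$, and let $\B^\circ$ be its relative interior. We prove the following two statements by induction on $p\in[k]$:
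\begin{enumerate}
\item[(a)] every $Z\in\B$ is $SR_p(\eps)$;
\item[(b)] if $p<k$, then $\supp D_p(Z)$ is a staircase for every $Z\in\B^\circ$.
\end{enumerate}
Suppose both hold for all orders less than $p$; for $p=1$ this is vacuous. By Lemma \ref{Lbox}(i), for $Z\in\B$ each entry of $D_p(Z)$ lies between the corresponding entries of $D_p(A)$ and $D_p(B)$. Thus $Z$ has no contiguous $p$-minor of sign $-\eps_p$. If $Z\in\B^\circ$, then Proposition \ref{Pcontig} applies by the induction hypothesis, and shows that $Z$ has no $p$-minor of this sign at all. Since $\B^\circ$ is dense in $\B$, statement (a) follows.

Now let $p<k$, and set $X:=\supp D_p(A)$ and $Y:=\supp D_p(B)$. As $A$ and $B$ have the same signature, Theorem \ref{Tcontig} shows that $X$ and $Y$ are staircases of the same kind. By Lemma \ref{Lbox}(i),
\[
(-1)^{i+j}\eps_{p-1}\eps_p\big(|D_p(B)_{ij}|-|D_p(A)_{ij}|\big)\geq0.
\]
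Hence $(-1)^{i+j}$ equals $\eps_{p-1}\eps_p$ on $Y\setminus X$ and $-\eps_{p-1}\eps_p$ on $X\setminus Y$. By Lemma \ref{Lunion}, $X\cup Y$ is a staircase.

Let $Z\in\B^\circ$. Outside $X\cup Y$, the entries of $D_p(Z)$ lie between two zeros and so vanish. On $X\cup Y$ they are nonzero, by (a) and Lemma \ref{Lbox}(ii) applied with $p+1$ in place of $p$. Thus $\supp D_p(Z)=X\cup Y$, which proves (b) and completes the induction.

Finally, let $k=m=n$, and let $A$ and $B$ be nonsingular. The independence hypothesis then holds automatically. Moreover, $\det Z$ lies between $\det A$ and $\det B$, both of which have sign $\eps_n$. So every $Z\in\B$ is nonsingular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tbox}]
The implication (i)$\implies$(ii) is clear. Assume (ii), so that all members of $\B$ are $SR_1(\eps)$. Let $2\leq p\leq k$, and suppose that all members of $\B$ are $SR_{p-1}(\eps)$ but some $Z\in\B$ has a $p$-minor of sign $-\eps_p$. By continuity we may take $Z$ in the relative interior. Let $R$ be a minimal block containing such a minor of $Z$.

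By Proposition \ref{Pmin}(i), the interior of $R$ has rank $p-2$ in $Z$. By Lemma \ref{Lbox}(ii), $Z$ and $C$ have the same vanishing minors of order at most $p-1$. Hence the sets $P,Q$ chosen for $R$ have size $p-2$, and $Z(P,Q)\neq0$.

By Proposition \ref{Pmin}(i) again, $I_R$ indexes a basis of the row space of $Z[R]$, and $J_R$ indexes a basis of its column space. Therefore $Z(I_R,J_R)\neq0$, and this minor has sign $-\eps_p$ by Proposition \ref{Pmin}(ii). Now apply Lemma \ref{Lbox}(i) to the box $\{W[I_R,J_R]:W\in\B\}$. One of its checkerboard corners must have a determinant of sign $-\eps_p$, contrary to (ii).

The last assertion holds because (ii) involves $O(m^2n^2)$ rank computations and determinants.
\end{proof}

\section{Fewer independent rows and columns do not suffice}

We conclude by showing that $k-1$ cannot be replaced by $k-2$ in Theorem \ref{Tinterval}, for any $k\geq2$, even when $A$ and $B$ are totally non-negative.

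\begin{example}
Let $M$ be the product of a totally positive $k\times(k-1)$ matrix and a totally positive $(k-1)\times k$ matrix. Then $M$ is singular and $TP_{k-1}$. Let $M(s,t)$ be obtained by adding $s$ to the $(1,1)$ entry of $M$ and $(-1)^kt$ to its $(1,k)$ entry. This matrix is $TP_{k-1}$ for small $s,t$, and
\[
\det M(s,t)=sM^{11}-tM^{1k}.
\]
Let $T$ be a totally positive $(k-2)\times(k-1)$ matrix, and define the $k\times(k+1)$ matrices
\[
H:=\begin{pmatrix}1&0&0\\0&T&0\\0&0&1\end{pmatrix},\qquad Z(s,t):=M(s,t)H.
\]
(For $k=2$, the middle column of $H$ is zero.) The matrix $H$ is totally non-negative of rank $k$, and any $k-2$ of its columns are independent. By the Cauchy--Binet formula, for small $s,t$ the matrix $Z(s,t)$ is $TN_{k-1}$ and its minors of order at most $k-2$ are positive. It is $TN_k$ precisely when $sM^{11}\geq tM^{1k}$.

The parameters enter $Z(s,t)$ only through the summands $s$ in position $(1,1)$ and $(-1)^kt$ in position $(1,k+1)$. So for small $\eta>0$,
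\[
Z(0,0)\ \leq^*\ Z(0,\eta M^{11})\ \leq^*\ Z(\eta M^{1k},\eta M^{11}).
\]
The two outer matrices are totally non-negative, and any $k-2$ of their rows or columns are independent. The middle matrix has a negative $k$-minor.

All contiguous minors of the middle matrix are non-negative, since its two contiguous $k$-minors vanish. Hence the staircase condition in Theorem \ref{Tcontig} cannot be omitted for $p=k-1$, nor can the non-square blocks be omitted from Theorem \ref{Tfekete}.
\end{example}

\end{document}
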